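\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,amsthm,hyperref}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\FM}{\mathfrak{M}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CA}{\mathcal{A}}
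\newcommand{\CB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\Ho}{\mathcal{H}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\git}{/\!\!/}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\HO}{H}

\title{Purity and symplectic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a Poisson variety with finitely many symplectic leaves, for instance any symplectic singularity, and let $\mu$ be the moment map of a Hamiltonian $G$-action on $X$. We prove that the intersection complex of $X$, restricted to the stack $\mu^{-1}(0)/G$, has pure direct image with compact supports on the good moduli space. The same holds for every equivariant pure Hodge module that is locally constant along the leaves. For smooth $X$ and constant coefficients this is the theorem behind Davison's purity results for 2-Calabi--Yau categories.

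For affine $X$ and reductive $G$ we show that the direct image is again locally constant along leaves, so that Hamiltonian reduction is an exact, weight-preserving operation on such Hodge modules and can be iterated. For connected $G$ we express the whole direct image in terms of finitely many proper morphisms from Deligne--Mumford stacks. Global purity follows for reductions of conical symplectic singularities, and for stacks of $G$-Higgs bundles with nilpotent residues and arbitrary orbital coefficients. The proofs do not use Donaldson--Thomas theory.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Symplectic singularities}
The zero level of a moment map is usually very singular, and its constant sheaf is usually impure. Davison discovered that the impurity disappears on the good moduli space: if $p\colon\FM\to\CM$ is the good moduli space of a stack of objects in a 2-Calabi--Yau category, then $p_!\Q_{\FM}$ is pure \cite{Da1,Da2}. This gives a decomposition theorem for $p$, and places the intersection cohomology of $\CM$ inside the Borel--Moore homology of $\FM$. The result has since been extended to general 0-shifted symplectic stacks \cite{He,BDIKP,HK}.

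All of these stacks are locally reductions of \emph{smooth} varieties. The theorem therefore takes a constant sheaf on a smooth variety and returns intersection complexes on singular ones, and it cannot be applied to its own output. Nor does it say anything directly about group actions on other symplectic singularities. In this paper we remove the smoothness assumption.

Call a Poisson variety \emph{holonomic} if it is a finite union of locally closed algebraic symplectic leaves. The following examples are the ones to keep in mind.
\begin{enumerate}
\item Every variety with symplectic singularities is holonomic \cite{Ka}. This includes Coulomb branches \cite{Bel} and the affine closures of the cotangent bundles $T^*(G/U)$ of base affine spaces \cite{Ga}. Many of these have no symplectic resolution.
\item Closures of coadjoint orbits of reductive groups are holonomic, whether or not they are normal.
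\item Products of holonomic varieties, and closures of leaves in them, are holonomic. So are their Hamiltonian reductions (Lemma \ref{leaves}), and in particular all quiver varieties.
\end{enumerate}
We call a complex on a holonomic variety \emph{leafwise} if its ordinary cohomology sheaves are locally constant on every leaf. The basic example is the intersection complex $\IC_X$, which we normalise to be pure of weight zero.

\subsection{Hodge theoretic results}
Let an affine algebraic group $G$ act on a holonomic variety $X$ by Poisson automorphisms, with equivariant moment map $\mu\colon X\to\fg^*$. We always assume that $X$ has an ample $G$-linearised line bundle, as is automatic for affine $X$. Set $\LL=\Q(-1)[-2]$. For an equivariant complex $K$ on $X$ we define a complex on the stack $\mu^{-1}(0)/G$ by
\[
K^{\vir}=K|_{\mu^{-1}(0)}\otimes\LL^{\dim G}.
\]

\begin{thmx}\label{thmA}
Let $\FM\subset\mu^{-1}(0)/G$ be an open substack with a good moduli space $p\colon\FM\to\CM$. Let $K$ be a $G$-equivariant leafwise Hodge module on $X$, pure of weight $w$. Then the complex $p_!K^{\vir}$ is pure of weight $w$, and $\Ho^i(p_!K^{\vir})=0$ unless $i$ is even and $i\leq 0$.
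\end{thmx}

The theorem fails if we drop the finiteness of the leaves or the leafwise condition, or if we use the constant sheaf on a singular $X$; see \S\ref{sharp}. Our second result says that the output of Theorem \ref{thmA} is an admissible input.

\begin{thmx}\label{thmB}
Let $X$ be affine and $G$ reductive, and take $\FM=\mu^{-1}(0)/G$.
\begin{enumerate}
\item The reduced space $\CM$ is holonomic. For $K$ as above, each $\Ho^i(p_!K^{\vir})$ is a direct sum of intersection complexes of variations of Hodge structure on the leaves of $\CM$.
\item Each functor $K\mapsto\Ho^i(p_!K^{\vir})$ is exact, from equivariant leafwise mixed Hodge modules on $X$ to leafwise mixed Hodge modules on $\CM$. For $i=0$ this functor $R_G$ preserves weights, and $R_{G_1\times G_2}\cong R_{G_2}\circ R_{G_1}$.
\item Let $\CM^s\subset\CM$ be the locus of closed orbits with finite stabiliser. Then $\IC_{\overline{\CM^s}}$ is canonically a direct summand of $R_G(\IC_X)$.
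\end{enumerate}
\end{thmx}

As in \cite{Da1}, local purity has global consequences. By a \emph{cone} we mean an affine variety with a $\Gm$-action contracting it to a point.

\begin{thmx}\label{thmC}
In the situation of Theorem \ref{thmA}, suppose that $\Gm$ acts on $X$, commuting with $G$ and preserving $\FM$, and that $K$ is $G\times\Gm$-equivariant. Suppose that $\CM$ has a proper equivariant morphism to a cone. Then $\HO^n_c(\FM,K^{\vir})$ is pure of weight $w+n$ for every $n$.
\end{thmx}

\subsection{The source of purity}
Theorem \ref{thmA} holds because $p_!K^{\vir}$ is assembled from direct images along proper morphisms. Let $X$ be affine and $G$ connected reductive, with maximal torus $T$ and Weyl group $W$. The roots of $G$, together with the weights of a representation containing $X$, define a hyperplane arrangement in the rational cocharacter space $\ft_\Q$. A flat $F$ of this arrangement gives a subtorus $S_F\subset T$, with centraliser $L_F$.

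We attach to $F$ a Deligne--Mumford stack, proper over $X\git G$. It is the reduction by $L_F/S_F$, for a generic stability condition, of the product of $X^{S_F}$ with the cotangent bundle of the flag variety of $L_F$. The hyperbolic restriction of $K$ to $X^{S_F}$ induces a pure Hodge module on this stack. Its direct image $\CB_F$ on $X\git G$ turns out to be a pure Hodge module as well.

\begin{thmx}\label{thmD}
There is an action of $W$ on $\bigoplus_F\CB_F$, permuting the summands as it permutes the flats, such that
\[
p_!K^{\vir}\;\cong\;\Bigl(\bigoplus_F\CB_F\otimes\Sym\bigl(F\otimes\LL^{-1}\bigr)\otimes\sgn\Bigr)^{W}
\]
as complexes of mixed Hodge modules on $X\git G$.
\end{thmx}

\subsection{Relation with earlier work}
For constant coefficients on a smooth variety, purity is due to Davison for quivers and 2-Calabi--Yau categories \cite{Da1,Da2}. The general smooth case is due to Hennecart \cite{He} and to Bu, Davison, Ib\'a\~nez N\'u\~nez, Kinjo and P\u adurariu \cite{BDIKP}; see also \cite{HK}. These papers use dimensional reduction and the cohomological integrality theorem, of which Theorem \ref{thmD} is a counterpart. Kinjo \cite{Kin} proved that good moduli morphisms preserve purity. This does not imply Theorem \ref{thmA}, since $K^{\vir}$ is impure already for $\mu=xy$ on the symplectic plane.

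Our proof draws on several known ideas. Adding flags to make a stability condition generic, and then taking the sign-isotypic part of a Weyl group action, is the method of Hausel, Letellier and Rodriguez-Villegas for Kac polynomials \cite{HLRV}; see also \cite{DGT}. Passing to a generic value of the moment map goes back to Crawley-Boevey and Van den Bergh and to Nakajima \cite{CBVdB}. The use of instability strata follows Kirwan \cite{Kir}, and Halpern-Leistner \cite{HL2} in the quasi-smooth setting. For the exactness of hyperbolic restriction in particular symplectic settings, and its link with the moment map, see \cite{Na,BrM}. What is needed in the singular case is a substitute for the affine bundle structure of an unstable stratum. We obtain one by applying Braden's theorem to a \emph{partial} zero level of the moment map (Proposition \ref{stratum}).

The scope of the paper is the purity theorem and its consequences. We do not determine which leaves occur in Theorem \ref{thmB}, and we prove no analogue of the presentation of the BPS algebra in \cite{DHS}. We also do not settle any of the conjectures in nonabelian Hodge theory that motivated \cite{Da1}.

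\subsection{Structure of the paper}
In \S\ref{sec:hodge} we collect the sheaf theory that we need, and in \S\ref{sec:ham} we apply it to moment maps. In \S\ref{sec:local} we construct \'etale slices and a stratification. Theorems \ref{thmA}--\ref{thmD} are proved in \S\ref{sec:purity}, and \S\ref{sec:appl} contains applications.

\subsection{Notations and conventions}
\begin{itemize}
\item Varieties are reduced, separated and of finite type over $\C$. We give fixed loci, fibres and good moduli spaces their reduced structure.
\item We write $X/G$ for the quotient stack and $X\git G$ for the categorical quotient. Complexes on $X/G$ are identified with equivariant complexes on $X$, with no shift.
\item For $z\in\fg$ we put $\mu_z=\langle\mu,z\rangle$. For a subspace $\fa\subset\fg$ we write $\mu_\fa\colon X\to\fa^*$ for the restriction of $\mu$, and $\fa^\perp\subset\fg^*$ for the annihilator.
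\item The Hamiltonian vector field of a function $f$ is $\xi_f=\{f,-\}$. Thus $\xi_{\mu_z}$ is the vector field of $z$.
\end{itemize}

\section{Hodge theory}\label{sec:hodge}

\subsection{Mixed Hodge modules}
We use Saito's mixed Hodge modules \cite{Sa}, extended to stacks with their six operations and weights by Tubach \cite{Tu}. The functors $\Ho^i$ refer to the perverse t-structure. A complex is \emph{pure of weight $w$} if $\Ho^i$ is pure of weight $w+i$ for all $i$. From now on $w$ is fixed, and ``pure'' means pure of weight $w$.

The functors $f^*$ and $f_!$ do not raise weights, and $f^!$ and $f_*$ do not lower them. Direct image along a proper morphism of Deligne--Mumford stacks preserves purity. Purity is local in the smooth topology, and is preserved by extensions, by summands and by $-\otimes\LL$. A pure complex on a variety is a direct sum of shifted simple Hodge modules.

\subsection{Submersions with coefficients}
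Let $K$ be a complex on a variety $Y$. A vector field $\xi$ on $Y$, meaning a derivation of $\mathcal{O}_Y$, has local holomorphic flows. We say that $\xi$ \emph{preserves} $K$ if the ordinary cohomology sheaves of $K$ are locally constant along its integral curves.

\begin{definition}
A morphism $f\colon Y\to E$ to a smooth variety is a \emph{$K$-submersion at $y$} if $y$ has an analytic neighbourhood $U_0\times\Delta$, with $\Delta$ open in $E$, on which $f$ is the second projection and the constructible complex underlying $K$ is pulled back from $U_0$.
\end{definition}

\begin{lemma}\label{flow}
Let $f=(f_1,\ldots,f_r)\colon Y\to\A^r$. Suppose that $\xi_1,\ldots,\xi_r$ are vector fields near $y$ which preserve $K$, and that $\det(\xi_if_j)(y)\neq0$. Then $f$ is a $K$-submersion at $y$.
\end{lemma}

\begin{proof}
Let $U_0$ be a small neighbourhood of $y$ in its fibre, let $\varphi^i$ be the flow of $\xi_i$, and put
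\[
a(u,t)=\varphi^1_{t_1}\cdots\varphi^r_{t_r}(u),\qquad u\in U_0 .
\]
Embed $Y$ locally in a manifold and extend $f$ and the $\xi_i$. The same formula defines a local isomorphism of manifolds, and the flows preserve $Y$. So $a$ is a local isomorphism onto $Y$.

The cohomology sheaves of $a^*K$ are locally constant in $t_1$, so $a^*K$ is pulled back from $\{t_1=0\}$ by \cite[Prop.~2.7.8]{KS}. On this locus they are locally constant in $t_2$, and so on. Hence $a^*K$ is pulled back from $U_0$. Finally, $(u,t)\mapsto(u,f(a(u,t)))$ is a local isomorphism over $U_0$.
\end{proof}

In particular, a complex on a holonomic variety is leafwise if and only if all Hamiltonian vector fields preserve it. For the nontrivial direction, apply the lemma to local coordinates on a leaf.

For any $f\colon Y\to\A^r$, with zero fibre $i\colon Y_0\to Y$, the Thom class of the origin gives a \emph{Gysin morphism}
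\begin{equation}\label{gysin}
i^*K\otimes\LL^r\longrightarrow i^!K .
\end{equation}
It is equivariant if $K$ is equivariant and $f$ is an equivariant map to a representation.

\begin{lemma}\label{subm}
If $f$ is a $K$-submersion at $y\in Y_0$, then \eqref{gysin} is an isomorphism near $y$. If this holds at every point of $Y_0$ and $K$ is a pure Hodge module, then $i^*K$ is pure and $i^*K[-r]$ is a Hodge module.
\end{lemma}

\begin{proof}
The first statement and the statement about degrees can be checked on constructible complexes, where they are clear from the product structure. The source of \eqref{gysin} has weights $\leq w$ and the target has weights $\geq w$, which gives purity.
\end{proof}

We also use two immediate properties of a $K$-submersion $f\colon Y\to E$. Its restriction over a smooth subvariety of $E$ is a submersion for the restriction of $K$. If $g$ is a smooth function on an open subset of $E$, the vanishing cycles $\phi_{g\circ f}K$ are zero.

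\subsection{Hyperbolic restriction}
Let $\Gm$ act on an affine variety $Y$, with fixed locus $Y^0$. Let $j^\pm\colon Y^\pm\to Y$ be the closed subvarieties of points having a limit as $t\to0$ and as $t\to\infty$, respectively. Let $q^\pm\colon Y^\pm\to Y^0$ be the limit maps and $s^\pm\colon Y^0\to Y^\pm$ the inclusions. For an equivariant complex $K$, Braden's theorem \cite{Br} gives natural isomorphisms
\begin{equation}\label{braden}
q^+_!j^{+*}K\cong s^{+!}j^{+*}K\cong s^{-*}j^{-!}K\cong q^-_*j^{-!}K .
\end{equation}
Normality is not needed, since $Y$ embeds in a representation. We denote this complex by $\Hyp(K)$.

The morphisms in \eqref{braden} come from adjunctions. They therefore lift to mixed Hodge modules, and are equivariant for any group commuting with $\Gm$. The outer terms show that $\Hyp$ preserves purity. The inner terms show that $\Hyp(K)$ near $y\in Y^0$ depends only on $K$ near $y$.

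\section{Hamiltonian actions}\label{sec:ham}

In this section $X$ is an affine holonomic Hamiltonian $G$-variety, and $K$ is an equivariant leafwise pure Hodge module on $X$.

\subsection{The moment map}

\begin{lemma}\label{moment}
\begin{enumerate}
\item If $\fa\subset\fg$ is a subspace with $\fa\cap\fg_x=0$, then $\mu_\fa$ is a $K$-submersion at $x$.
\item If $S\subset G$ is a torus with Lie algebra $\fs$, then $\mu_\fs$ takes finitely many values on $X^S$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $z_1,\ldots,z_r$ be a basis of $\fa$. Their vector fields are independent at $x$, so there are functions $f_i$ with $(z_jf_i)(x)=\delta_{ij}$. Since $\xi_{f_i}\mu_{z_j}=-z_jf_i$, Lemma \ref{flow} applies.

(2) Let $z\in\fs$ and let $\Sigma$ be a leaf. The points of $\Sigma^S$ are zeros of $\xi_{\mu_z}$, hence critical points of $\mu_z|_\Sigma$. A regular function on a smooth variety has finitely many critical values, and there are finitely many leaves.
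\end{proof}

\subsection{Exactness of hyperbolic restriction}
For a cocharacter $\lambda$ of $G$, write $K_\lambda$ for the hyperbolic restriction of $K$ to $X^\lambda$, and $\fg^\lambda$ for the centraliser of $\lambda$. For a rational cocharacter we use a positive integral multiple.

\begin{proposition}\label{hyp}
\begin{enumerate}
\item $K_\lambda$ is a pure Hodge module.
\item $K_\lambda$ is preserved by $\xi_f$ for every $\lambda$-invariant function $f$.
\item If $x\in X^\lambda$ and $\fa\subset\fg^\lambda$ satisfies $\fa\cap\fg_x=0$, then $\mu_\fa|_{X^\lambda}$ is a $K_\lambda$-submersion at $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We know that $K_\lambda$ is pure, and must show that it lies in degree zero. Let $h$ be the component of $\mu$ along the derivative of $\lambda$. It is $\lambda$-invariant, and locally constant on $X^\lambda$ by Lemma \ref{moment}(2). Let $i\colon Y\to X$ be a fibre of $h$. Then $Y^\lambda$ and $Y^\pm$ are open and closed in $X^\lambda$ and $X^\pm$. The two outer terms of \eqref{braden} give
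\[
\Hyp(i^*K)\cong K_\lambda|_{Y^\lambda}\cong\Hyp(i^!K).
\]
Denote this complex by $P$, and let $C$ be the cone of $i^*K\otimes\LL\to i^!K$.

As $X\setminus Y$ is affine, $i^*K$ lies in degrees $[-1,0]$ and $i^!K$ in degrees $[0,1]$. So $C$ lies in degrees $[0,1]$. By Lemmas \ref{moment}(1) and \ref{subm}, $C$ is supported on $Y^\lambda$, whence $\Hyp(C)=C$. We obtain a distinguished triangle
\[
P\otimes\LL\longrightarrow P\longrightarrow C\longrightarrow .
\]
Suppose $P\neq0$, and let $a$ and $b$ be the least and greatest degrees in which it has cohomology. The long exact sequence shows that $\Ho^aP\to\Ho^aC$ is injective and that $\Ho^{b+1}C\to\Ho^bP(-1)$ is surjective. Hence $a\geq0$ and $b\leq0$.

(2) The derivation $\xi_f$ preserves the grading of $\mathcal{O}(X)$ by $\lambda$, so it is tangent to $X^+$ and $X^\lambda$. Near a point where $\xi_f\neq0$, its flow exhibits $X$, $X^+$, $X^\lambda$ and $K$ simultaneously as products with a disc. The same is then true of $s^{+!}j^{+*}K$.

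(3) In the proof of Lemma \ref{moment}(1), replace each $f_i$ by its $\lambda$-invariant component. This does not change $(z_jf_i)(x)$. Now use (2) and Lemma \ref{flow}.
\end{proof}

\subsection{The hypotheses are needed}\label{sharp}

\begin{example}
Let $X$ be the closure of the minimal nilpotent orbit of $\mathfrak{sl}_3$, and let $G$ be trivial. If $\Q_X$ were pure it would have a shift of $\IC_X$ as a summand. This is impossible, since the stalk of $\IC_X$ at the origin has dimension two.
\end{example}

\begin{example}
Give $\A^2$ the zero bracket, and let $\Gm$ act trivially with moment map $xy$. The direct image of the constant sheaf is then a sum of twists and shifts of the constant sheaf on $\{xy=0\}$, which is impure. The same impure sheaf arises from the symplectic variety $T^*\Gm\times\A^2$, with $\Gm$ acting on the first factor, if $K$ is the constant Hodge module on the smooth hypersurface $\{\mu=xy\}$. In the first case there are infinitely many leaves, and in the second $K$ is not leafwise.
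\end{example}

\section{Local structure}\label{sec:local}

\subsection{\'Etale slices}

\begin{proposition}\label{slice}
In the situation of Theorem \ref{thmA}, let $x\in X$ represent a closed point of $\FM$, and let $H=G_x$. There are an affine holonomic Hamiltonian $H$-variety $(X',\mu')$, an $H$-equivariant leafwise pure Hodge module $K'$ on $X'$, and a Cartesian square
\[
\begin{array}{ccc}
\mu'^{-1}(0)/H&\longrightarrow&\FM\\
\downarrow&&\downarrow\\
\mu'^{-1}(0)\git H&\longrightarrow&\CM
\end{array}
\]
with \'etale horizontal morphisms, such that the upper one has $x$ in its image and pulls $K^{\vir}$ back to $K'^{\vir}$.
\end{proposition}

\begin{proof}
The group $H$ is reductive because $x$ is closed in a stack with a good moduli space. Using the ample line bundle, choose an $H$-invariant affine open neighbourhood $U$ of $x$. We shrink it as needed. Choose a decomposition of $H$-modules $\fg=\fh\oplus\fm$, and put $m=\dim\fm$. Choose an $H$-equivariant map $f\colon U\to\fm$ with $f(x)=0$ and $df_x(z\cdot x)=z$ for $z\in\fm$.

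Let $c_1,\ldots,c_{2m}$ be the components of $c=(f,\mu_\fm)$. Since $\{\mu_z,\mu_{z'}\}(x)=\pm\mu_{[z,z']}(x)=0$, the matrix $(\{c_i,c_j\})$ is invertible at $x$. We may assume it is invertible on $U$. Put $X'=c^{-1}(0)$.

We give $X'$ the Dirac bracket. For a function $g$ there are unique functions $a_j$ such that $\xi_g+\sum a_j\xi_{c_j}$ annihilates every $c_i$, and the restriction of this vector field is the Hamiltonian vector field of $g|_{X'}$. The leaves of $X'$ are the components of the smooth symplectic varieties $\Sigma\cap X'$, for $\Sigma$ a leaf of $X$. For $z\in\fh$ the field $\xi_{\mu_z}$ is already tangent to $X'$, so $\mu'=\mu_\fh|_{X'}$ is a moment map.

By Lemma \ref{flow}, $c$ is a $K$-submersion. By Lemma \ref{subm}, $K'=K|_{X'}\otimes\LL^m$ is a pure Hodge module, and it is clearly leafwise. As $m+\dim H=\dim G$, the complexes $K^{\vir}$ and $K'^{\vir}$ agree on $\mu'^{-1}(0)=f^{-1}(0)\cap\mu^{-1}(0)$.

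By the choice of $f$, the morphism $G\times^Hf^{-1}(0)\to X$ is \'etale at $x$. After shrinking $U$, base change gives an \'etale, separated and representable morphism $\mu'^{-1}(0)/H\to\FM$ preserving the stabiliser of $x$. Luna's fundamental lemma \cite[Prop.~4.13]{AHR} says that such a morphism, near a closed point with closed image, is the base change of an \'etale morphism of good moduli spaces.
\end{proof}

\subsection{A stratification}\label{strat}
Now let $X$ be affine and $G$ connected reductive. Fix $T\subset B\subset G$, and let $\fn$ be the nilradical of $\fb$. Embed $X$ equivariantly as a closed subvariety of a representation $V$. A \emph{flat} is an intersection in $\ft_\Q$ of kernels of weights of $V\oplus\fg$; we include $\ft_\Q$ itself. For a flat $F$, let $S_F\subset T$ be the corresponding subtorus, with Lie algebra $\fs_F$, and put
\[
X_F=X^{S_F},\qquad L_F=Z_G(S_F),\qquad B_F=B\cap L_F .
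\]
Let $\fn_F$ be the nilradical of $\fb_F$. For every $x\in X$ the torus $T_x^\circ$ is one of the $S_F$.

An element $\lambda\in\ft_\Q$ grades $\fg$ and $\fb$. We write $P_\lambda$ for the parabolic subgroup with Lie algebra $\fg_{\geq0}$, and $L_\lambda$ for the centraliser of $\lambda$. If $\lambda\in F$ lies in no smaller flat, then $X^\lambda=X_F$ and $L_\lambda=L_F$.

\begin{proposition}\label{KN}
One can choose, for every flat $F$, an element $\lambda_F\in F$ lying in no smaller flat and a $B_F$-invariant open subset $X_F^s\subset X_F$, possibly empty, with the following properties. Let $A_F$ be the set of $x\in X$ such that $\lim_{t\to0}\lambda_F(t)x$ exists and lies in $X_F^s$.
\begin{enumerate}
\item The stacks $A_F/(B\cap P_{\lambda_F})$ are the successive differences of a filtration of $X/B$ by closed substacks.
\item For $x\in X^s_F$ we have $\fg_x\cap\fb_{\leq0}=\fs_F$, for the grading given by $\lambda_F$.
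\item The stack $X_F^s/(B_F/S_F)$ is Deligne--Mumford, and proper over $X\git G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $X/B=Y/G$ with $Y=X\times G/B$. Fix a $W$-invariant rational inner product on $\ft_\Q$ and an ample equivariant line bundle $\mathcal{L}$ on $G/B$. We use the Hesselink--Kempf--Kirwan--Ness stratification of $Y$; see \cite[\S\S12--13]{Kir}, and \cite[\S2.1]{HL1} for varieties projective over an affine variety.

Its strata are the successive differences of a finite closed filtration, and are indexed by conjugacy classes of rational cocharacters $\lambda$. The stratum of $\lambda$ is $G\times^{P_\lambda}Y_\lambda$, where $Y_\lambda$ is the attracting set of $Z_\lambda\subset Y^\lambda$. Here $Z_\lambda$ is the semistable locus for the action of $L_\lambda$, with $\mathcal{L}$ twisted by the rational character dual to $\lambda$.

The components of $(G/B)^\lambda$ are the $L_\lambda$-orbits of the $T$-fixed points. Translating each of them by an element of $W$, we break the strata into open and closed pieces indexed by the elements $\lambda\in\ft_\Q$ themselves. The piece indexed by $\lambda$ has centre
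\[
Z=L_\lambda\times^{B\cap L_\lambda}X_\lambda^{ss}\;\subset\;X^\lambda\times L_\lambda/(B\cap L_\lambda)
\]
for an open subset $X^{ss}_\lambda\subset X^\lambda$. As a substack of $X/B$, this piece is the quotient by $B\cap P_\lambda$ of the attracting set of $X^{ss}_\lambda$.

Let $\theta\in\ft_\Q$ be dual to the weight of $\mathcal{L}$ at the base point, with the sign chosen so that the twisted bundle has weight dual to $\pm(\theta-\lambda)$. Write $\theta_F$ for the orthogonal projection of $\theta$ to $F$. We choose $\mathcal{L}$ so that no $\theta_F$ lies in a flat smaller than $F$. This excludes finitely many proper subspaces from an open cone, so it is possible.

Let $x\in X^{ss}_\lambda$ and write $T_x^\circ=S_F$, so that $\lambda\in F$. The stabiliser of a semistable point acts through a finite group on the fibre of the linearisation. Thus $\theta-\lambda$ is orthogonal to $F$, that is, $\lambda=\theta_F$. So $F$ is the smallest flat containing $\lambda$, and does not depend on $x$. Setting $\lambda_F=\theta_F$ and $X_F^s=X^{ss}_{\theta_F}$ gives (1).

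Every torus in $B_F$ is conjugate in $B_F$ to a subtorus of $T$. It follows that the central torus $S_F$ is a maximal torus in the $L_F$-stabiliser of every point of $Z$. For a closed orbit in $Z$ this stabiliser is reductive. It is also solvable, so its identity component is $S_F$. Every orbit closure in $Z$ contains a closed orbit, so by semicontinuity all stabilisers have identity component $S_F$. Hence $\fg_x\cap\fb_F=\fs_F$ for $x\in X_F^s$. The graded subspace $\fg_x\cap\fb$ lies in $\fb_{\geq0}$ by (1), which proves (2).

We have also shown that every point of $Z$ is stable for $L_F/S_F$. So $Z/(L_F/S_F)$ is a separated Deligne--Mumford stack whose coarse space is projective over $X_F\git L_F$. The morphism $X_F\git L_F\to X\git G$ is finite by Luna's theorem \cite{Lun}, as $L_F$ has finite index in the normaliser of $S_F$. This proves (3).
\end{proof}

\section{The purity theorem}\label{sec:purity}

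Until \S\ref{proofA} we keep the notation of \S\ref{strat}, and $K$ is an equivariant leafwise pure Hodge module. Put $\widetilde X=\mu^{-1}(\fn^\perp)$. The map $\mu_\ft$ is $B$-invariant on $\widetilde X$, so we have a morphism and a complex
\[
\pi\colon\widetilde X/B\longrightarrow X\git G\times\ft^*,\qquad\CA=\pi_!\bigl(K|_{\widetilde X}\bigr)\otimes\LL^{\dim B}.
\]
We compute $\CA$ one stratum at a time, and then extract $p_!K^{\vir}$ from its restriction to $0\in\ft^*$.

\subsection{The Hodge modules $\CB_F$}
For a flat $F$ define
\[
\widetilde X_F=X_F^s\cap\mu^{-1}(\fn_F^\perp),\qquad\FY_F=\widetilde X_F/(B_F/S_F),\qquad E_F=\{t\in\ft^*: t|_{\fs_F}\in\mu_{\fs_F}(X_F)\}.
\]
By Lemma \ref{moment}(2), $E_F$ is a finite union of translates of the annihilator of $F$. It has dimension $d_F=\dim T-\dim F$. By Proposition \ref{KN}(3), the morphism $\pi_F\colon\FY_F\to X\git G\times E_F$ is proper.

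The connected group $S_F$ acts trivially on $X_F$, so the $L_F$-equivariant Hodge module $K_{\lambda_F}$ is $L_F/S_F$-equivariant. We may therefore define a complex $K_F$ on $\FY_F$, and its direct images, by
\[
K_F=K_{\lambda_F}|_{\widetilde X_F}\otimes\LL^{\dim(B_F/S_F)},\qquad\CC_F=\pi_{F*}K_F,\qquad\CB_F=\CC_F|_{X\git G\times\{0\}} .
\]

\begin{proposition}\label{BF}
The complex $\CC_F$ is pure and concentrated in degree $d_F$. The support of each of its simple summands dominates a component of $E_F$. The complex $\CB_F$ is a pure Hodge module.
\end{proposition}

\begin{proof}
Choose a complement $\ft'$ to $\fs_F$ in $\ft$. Restriction identifies each component of $E_F$ with $\ft'^*$. By Propositions \ref{KN}(2) and \ref{hyp}(3), $\mu_{\fn_F\oplus\ft'}$ is a $K_{\lambda_F}$-submersion on $X_F^s$. So $\widetilde X_F\to E_F$ is a $K_F$-submersion. By Lemma \ref{subm}, $K_F$ and its restriction over $0$ are pure. Since $\dim(B_F/S_F)=\dim\fn_F+d_F$, the same lemma shows that $K_F[d_F]$ is perverse on the Deligne--Mumford stack $\FY_F$. By properness and base change, $\CC_F$ and $\CB_F$ are pure.

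For every smooth function $g$ on an open subset of $E_F$ we have $\phi_gK_F=0$, and hence $\phi_g\CC_F=0$. Suppose the support of a simple summand had image with closure a proper subvariety $D$ of a component of $E_F$. Near a general point of $D$ choose a smooth $g$ vanishing on $D$. Then $\phi_g$ is the identity on that summand, a contradiction.

To see that $\CC_F$ lies in degree $d_F$, it now suffices to show that $\pi_F$ has finite fibres over a general $t\in E_F$, for then $\pi_{F*}$ is t-exact over a dense open subset of $E_F$. Regard $\ft^*\subset\mathfrak{l}_F^*$ as the $T$-fixed and $S_F$-fixed subspaces of $\fg^*$. A general $t\in E_F$ has stabiliser $T$ in $L_F$, since no coroot of $L_F$ lies in $F$. It also lies in no $E_{F'}$ with $F'\supsetneq F$, for dimension reasons.

By the first property, the elements of $\mathfrak{l}_F^*$ which vanish on $\fn_F$ and restrict to $t$ form the single orbit $B_Ft\cong B_F/T$. So the fibre of $\FY_F$ over $t$ is open in $Q/(L_F/S_F)$, where $Q=X_F\cap\mu^{-1}(L_Ft)$ is closed in $X_F$. By the second property, every stabiliser in $L_F$ of a point of $Q$ has identity component $S_F$. All orbits in $Q$ thus have the same dimension, and so are closed. They therefore have distinct images in $X_F\git L_F$, which is finite over $X\git G$. This gives the required finiteness.

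If $0\notin E_F$ then $\CB_F=0$. Otherwise, restrict $\CC_F$ successively along a complete flag of linear subspaces in the component of $E_F$ through $0$. At each step the vanishing cycles are zero, so the restriction agrees with the nearby cycles and lowers the perverse degree by exactly one. Hence $\CB_F$ lies in degree zero.
\end{proof}

\subsection{The contribution of a stratum}
Define $\CA_F$ in the same way as $\CA$, using the locally closed substack $(A_F\cap\widetilde X)/(B\cap P_{\lambda_F})$ of $\widetilde X/B$. Let $\rho\colon\widetilde X_F/B_F\to\FY_F$ be the natural $S_F$-gerbe.

\begin{proposition}\label{stratum}
There is an isomorphism $\CA_F\cong\pi_{F*}\bigl(K_F\otimes\rho_!\Q\bigr)\otimes\LL^{\dim F}$. Consequently $\CA_F$ is pure, and its only cohomology objects are
\begin{equation}\label{HAF}
\Ho^{d_F-2j}\CA_F\cong\CC_F[d_F]\otimes\Sym^j(F)(j),\qquad j\geq0 .
\end{equation}
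\end{proposition}

\begin{proof}
All gradings and attracting sets refer to $\lambda=\lambda_F$. We have $\fn=\fb_{<0}\oplus\fn_F\oplus\fb_{>0}$. Put $a_-=\dim\fb_{<0}$ and $a_+=\dim\fb_{>0}$. By equivariance of $\mu$:
\begin{itemize}
\item $\mu_{\fb_{>0}}$ vanishes on $X^+$;
\item $\mu_{\fb_{<0}}$ vanishes on $X^-$;
\item on $X^+$, the maps $\mu_{\fn_F}$ and $\mu_\ft$, and all $G$-invariant functions, are pulled back along $q^+$.
\end{itemize}

Consider the partial zero level
\[
i\colon Y=\{\mu_{\fb_{<0}}=0\}\hookrightarrow X .
\]
It is $B_F$-invariant, and $Y^\lambda=X_F$ and $Y^-=X^-$. The last term of \eqref{braden} therefore gives $\Hyp(i^!K)\cong K_\lambda$. By Proposition \ref{KN}(2) and Lemma \ref{moment}(1), the $B_F$-equivariant Gysin morphism $i^*K\otimes\LL^{a_-}\to i^!K$ is an isomorphism near $X_F^s$. Using the first term of \eqref{braden} for $i^*K$, we obtain a $B_F$-equivariant isomorphism
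\begin{equation}\label{key}
q^+_!\bigl(K|_{Y^+}\bigr)\cong K_\lambda\otimes\LL^{-a_-}\qquad\text{on }X_F^s .
\end{equation}

The variety $A_F\cap\widetilde X$ is the preimage of $\widetilde X_F$ under $q^+\colon Y^+\to X_F$, and its map to $X\git G\times\ft^*$ factors through $q^+$. The morphism
\[
(A_F\cap\widetilde X)/B_F\longrightarrow(A_F\cap\widetilde X)/(B\cap P_\lambda)
\]
is a bundle of affine spaces of dimension $a_+$. By base change and \eqref{key}, $\CA_F$ is thus the direct image with compact supports from $\widetilde X_F/B_F$ of
\[
K_\lambda\otimes\LL^{\dim B-a_--a_+}=K_\lambda\otimes\LL^{\dim B_F}=\rho^*K_F\otimes\LL^{\dim F}.
\]
The first statement follows from the projection formula.

Since $S_F$ is central in $B_F$, the ordinary cohomology sheaves of $\rho_!\Q\otimes\LL^{\dim F}$ are constant. They are $\HO_{2j}(\mathrm{B}S_F)=\Sym^j(F)(j)$, in degree $-2j$. As $\pi_{F*}$ takes the Hodge module $K_F[d_F]$ to the Hodge module $\CC_F[d_F]$, we obtain \eqref{HAF}.
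\end{proof}

By Proposition \ref{KN}(1), $\CA$ is a finite iterated extension of the $\CA_F$, so it is pure. Let $(\Ho^i\CA)_F$ be the sum of those simple submodules of $\Ho^i\CA$ whose support has dense image in a translate of the annihilator of $F$. By Proposition \ref{BF}, complexes $\CA_F$ for different $F$ have no simple constituent in common. The connecting maps between their cohomology objects therefore vanish, and we have canonical identifications
\begin{equation}\label{split}
\Ho^i\CA=\bigoplus_F(\Ho^i\CA)_F,\qquad(\Ho^i\CA)_F=\Ho^i\CA_F .
\end{equation}

\subsection{The Weyl group action}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $\CG$ be the direct image of the constant sheaf under
\[
\widetilde\fg=G\times^B\fn^\perp\longrightarrow\fg^*\times\ft^* .
\]
This is a small resolution of $\fg^*\times_{\ft^*/W}\ft^*$, so $\CG$ is a shifted intersection complex and is $G\times W$-equivariant \cite{Lus1}. Its restriction to $\fg^*\times\{0\}$ is the Springer sheaf, whose sign-isotypic part is $\Q_{\{0\}}\otimes\LL^{\dim\fn}$ \cite{BM}.

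By base change, $\CA$ is the direct image with compact supports of $K\otimes(\mu\times\mathrm{id})^*\CG\otimes\LL^{\dim B}$ from $X/G\times\ft^*$. So $\CA$ is $W$-equivariant, $W$ acts on its restriction $\CA_0$ to $X\git G\times\{0\}$, and
\begin{equation}\label{sign}
p_!K^{\vir}\cong(\CA_0\otimes\sgn)^W .
\end{equation}

The complex $\CA$ is the sum of its shifted cohomology objects. By \eqref{HAF}, \eqref{split} and Proposition \ref{BF}, $\CA_0$ is pure and lies in even nonpositive degrees. Moreover, the perverse filtration of $\CA$ induces a $W$-stable filtration of $\Ho^{-2j}\CA_0$ with associated graded object
\begin{equation}\label{gr}
\bigoplus_F(\Ho^{d_F-2j}\CA)_F[-d_F]\big|_{0}\;\cong\;\bigoplus_F\CB_F\otimes\Sym^j(F)(j).
\end{equation}
This filtration splits equivariantly, because pure Hodge modules are semisimple and $W$ is finite. The group $W$ permutes the summands on the left of \eqref{gr} as it permutes the flats. Taking $j=0$ defines its action on $\bigoplus_F\CB_F$. It remains to see that \eqref{gr} is equivariant for every $j$.

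Cup product with $\HO^{2j}(\mathrm{B}B)=\Sym^j(\ft_\Q^*)(-j)$ gives a morphism
\[
\gamma\colon(\Ho^{d_F-2j}\CA)_F\longrightarrow(\Ho^{d_F}\CA)_F\otimes\Sym^j(\ft_\Q)(j).
\]
On the cohomology sheaves of $\rho_!\Q$ these classes act by cap product on $\HO_*(\mathrm{B}S_F)$. So $\gamma$ is the isomorphism \eqref{HAF}, followed by the inclusion $\Sym^jF\subset\Sym^j\ft_\Q$. We need $\gamma$ to commute with $W$.

The support of $\CA$ is finite over $X\git G$, and finite direct image is exact and faithful on perverse sheaves. We may therefore check this on $X\git G$. It is then enough to know that $\HO^*(\mathrm{B}B)$ acts $W$-equivariantly on the direct image $\CG'$ of $\CG$ to $\fg^*$. This is standard; compare \cite{Lus2}. Indeed, $\mathrm{Ext}^*_G(\CG',\CG')$ is the equivariant Borel--Moore homology of $\widetilde\fg\times_{\fg^*}\widetilde\fg$. By the Bruhat decomposition it injects into the corresponding algebra over the regular semisimple locus. There $\widetilde\fg$ becomes $G/T\times\ft^*_{\mathrm{reg}}$, with $W$ acting by deck transformations, and the claim is clear.

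The theorem now follows from \eqref{sign}, \eqref{gr} and the splitting of pure complexes.
\end{proof}

\subsection{Local and global purity}\label{proofA}

\begin{proof}[Proof of Theorem \ref{thmA}]
Both assertions are \'etale local on $\CM$. By Proposition \ref{slice} and base change we may assume that $X$ is affine, $G$ is reductive and $\FM=\mu^{-1}(0)/G$. The morphism $\mu^{-1}(0)/G^\circ\to\FM$ is finite \'etale, so $K^{\vir}$ is a summand of the direct image of its pullback. The induced morphism of good moduli spaces is finite. We may thus assume that $G$ is connected. The result is then immediate from Theorem \ref{thmD} and Proposition \ref{BF}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Let $h\colon\CM\to C$ be the proper morphism to a cone. By Theorem \ref{thmA}, each complex $P_i=h_*\Ho^i(p_!K^{\vir})[-i]$ is pure, and it is $\Gm$-equivariant. On a cone $\HO_c(C,P_i)=\Hyp(P_i)$, which is pure. Only finitely many $P_i$ contribute to a given $\HO_c^n(\FM,K^{\vir})$.
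\end{proof}

\subsection{Supports and intersection cohomology}
Let $X$ be affine and $G$ reductive. The bracket on $\mathcal{O}(X)^G$ induces a Poisson structure on $\CM=\mu^{-1}(0)\git G$. The next lemma is the usual stratification by orbit type.

\begin{lemma}\label{leaves}
The Poisson variety $\CM$ is holonomic.
\end{lemma}

\begin{proof}
By \cite[Prop.~3.7]{BG} it suffices to show that there are finitely many analytic leaves. Closed orbits have finitely many stabilisers $H$ up to conjugacy. Fix one of them and a leaf $\Sigma$ of $X$. Let $R$ be the constructible set of points of $\Sigma\cap\mu^{-1}(0)$ with closed orbit and stabiliser $H$. We show that the leaf of $\CM$ through the image of $x\in R$ is locally constant in $x$. This is enough, since $R$ has finitely many connected components.

Write $\fg=\fh\oplus\fm$ as $H$-modules. On the symplectic manifold $\Sigma^H$ the map $\mu_\fh$ is locally constant, and $\mu_\fm$ is a submersion to $(\fm^*)^H$ at $x$. So $\Sigma^H\cap\mu^{-1}(0)$ is smooth at $x$, and its tangent vectors $v$ are $H$-invariant and symplectically orthogonal to $\fg\cdot x$.

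For such a $v$, extend the covector $\omega(v,-)$ to an $H$-invariant covector on $T_xX$. Let $I$ be the ideal of the closed orbit $Gx$. Our covector defines an element of $(I/I^2)^G$, which lifts to $I^G$ by reductivity. Hence $v$ is the value at $x$ of the Hamiltonian vector field of an invariant function. The flows of such fields are therefore locally transitive on $\Sigma^H\cap\mu^{-1}(0)$ near $x$, and they cover Hamiltonian flows on $\CM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
(1) We show that $\xi_f$ preserves $\Ho^i(p_!K^{\vir})$ for every $f\in\mathcal{O}(X)^G$. This module is a summand of a finite sum of twists of the $\CB_F$ for the group $G^\circ$, pushed forward to $X\git G$.

The field $\xi_f$ is $G$-invariant and annihilates $\mu$. It therefore induces a vector field on the fibre of $\FY_F$ over $0$, lifting the one on $X\git G$. By Proposition \ref{hyp}(2) it preserves $K_F$. This fibre is proper over $X\git G$, so the flow trivialises it, together with $K_F$, locally along any integral curve. By proper base change, $\xi_f$ preserves the direct image.

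So $\Ho^i(p_!K^{\vir})$ is leafwise, and it is semisimple by Theorem \ref{thmA}. The support of a simple summand is an irreducible closed union of leaves. By Lemma \ref{leaves} it is the closure of one leaf, on which the summand is locally constant.

(2) A subquotient of a perverse sheaf pulled back from the first factor of a product with a polydisc is again of that form \cite[\S4.2.6]{BBD}. By Lemma \ref{flow}, the weight-graded pieces of a leafwise mixed Hodge module are therefore leafwise. By Theorem \ref{thmA} and induction on the weight filtration, $p_!K^{\vir}$ lies in even nonpositive degrees for mixed $K$ too. Exactness follows from the long exact sequence, and the output is leafwise by (1). Weights are preserved by exactness and Theorem \ref{thmA}.

For $G=G_1\times G_2$, base change gives $p_!K^{\vir}\cong p_{2!}(p_{1!}K^{\vir})^{\vir}$, where $p_1$ and $p_2$ belong to the two successive reductions. Both steps produce complexes in nonpositive degrees, so taking $\Ho^0$ gives $R_G\cong R_{G_2}\circ R_{G_1}$.

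(3) The stack $p^{-1}(\CM^s)$ is Deligne--Mumford, with coarse space $\CM^s$. By Lemma \ref{moment}(1), $\mu$ is an $\IC_X$-submersion at its points, so $\IC_X^{\vir}$ restricts to its intersection complex. Hence $R_G(\IC_X)|_{\CM^s}\cong\IC_{\CM^s}$. The sum of the simple submodules of $R_G(\IC_X)$ whose support meets $\CM^s$ is the required summand.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Preprojective algebras revisited}
Let $X$ be the space of $\mathbf{d}$-dimensional representations of the double of a quiver $Q$, and let $G=\mathrm{GL}_{\mathbf{d}}$. Then $\FM$ is the stack of modules over the preprojective algebra, and $\IC_X^{\vir}=\Q\otimes\LL^{\chi_Q(\mathbf{d},\mathbf{d})}$. Theorem \ref{thmA} recovers the purity and the bound on degrees from \cite{Da2}. These are the results from Donaldson--Thomas theory on which the proof of local purity in \cite{Da1} rests.

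\subsection{Conical symplectic singularities}

\begin{corollary}
Let $X$ be a conical symplectic singularity. Let a reductive group $G$ act on $X$, commuting with the contracting $\Gm$-action, with a homogeneous moment map. Put $\FM=\mu^{-1}(0)/G$. Then $\HO_c(\FM,\IC_X^{\vir})$ is pure of weight zero, and there is a canonical inclusion of graded Hodge structures
\[
\HO\bigl(\overline{\CM^s},\IC_{\overline{\CM^s}}\bigr)\hookrightarrow\HO_c(\FM,\IC_X^{\vir})^\vee .
\]
\end{corollary}

\begin{proof}
The space $\CM$ is a cone, so Theorem \ref{thmC} applies. Truncation and Theorem \ref{thmB}(3) give a canonical morphism $p_!\IC_X^{\vir}\to R_G(\IC_X)\to\IC_{\overline{\CM^s}}$, which has a section by purity. Take compactly supported cohomology and dualise.
\end{proof}

The image is the analogue of the cuspidal cohomology of \cite{Da1}. Theorem \ref{thmD} moreover gives
\[
\HO_c(\FM,\IC_X^{\vir})\cong\Bigl(\bigoplus_F\HO_c(X\git G,\CB_F)\otimes\Sym(F\otimes\LL^{-1})\otimes\sgn\Bigr)^W
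\]
for connected $G$. Thus this infinite-dimensional Hodge structure is determined by finitely many finite-dimensional ones, together with their Weyl group action.

\subsection{Higgs bundles}
Let $G$ be connected reductive. Let $C$ be a smooth projective curve of genus $g$, and $D=c_1+\cdots+c_k$ a reduced divisor with $2g-2+k>0$. Consider the stack $\mathfrak{H}$ of semistable pairs $(P,\varphi)$, where $P$ is a $G$-bundle of fixed degree and $\varphi\in\HO^0(C,\mathrm{ad}^*(P)\otimes\omega_C(D))$. It is of finite type and has a good moduli space which is proper over the Hitchin base \cite{Fa,FZ}.

Choose coadjoint orbits $O_1,\ldots,O_k$ and $G$-equivariant rational local systems $\mathcal{L}_i$ on them. These have finite monodromy, so they define weight zero Hodge modules $\IC(O_i,\mathcal{L}_i)$. Let $\FM\subset\mathfrak{H}$ be the closed substack on which $\mathrm{res}_{c_i}\varphi\in\overline{O}_i$ for all $i$. Let $\mathcal{K}$ be the pullback of $\boxtimes_i\IC(O_i,\mathcal{L}_i)$ along the residue map.

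\begin{corollary}
The direct image with compact supports of $\mathcal{K}$ to the good moduli space of $\FM$ is pure of weight zero, and so is its direct image to the Hitchin base. If the $O_i$ are nilpotent, then $\HO_c^n(\FM,\mathcal{K})$ is pure of weight $n$ for all $n$.
\end{corollary}

\begin{proof}
The bundles $P$ that occur lie in a finite type open substack $Z_0/\mathrm{GL}_N$ of $\mathrm{Bun}_G$, where $Z_0$ is smooth and has an ample linearised line bundle. Let $Z\to Z_0$ be the $G^k$-torsor of trivialisations along $D$. The variety $X=T^*Z\times\prod_i\overline{O}_i$ is holonomic and Hamiltonian for $\mathrm{GL}_N\times G^k$. With the appropriate choice of signs, its zero level stack parametrises pairs $(P,\varphi)$ with $P\in Z_0/\mathrm{GL}_N$ and residues in the $\overline{O}_i$. It contains $\FM$ as an open substack.

Up to a power of $\LL$ we have $\mathcal{K}=K^{\vir}$, where $K=\IC_{T^*Z}\boxtimes(\boxtimes_i\IC(O_i,\mathcal{L}_i))$. The first statement follows from Theorem \ref{thmA} and properness of the Hitchin map.

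If the $O_i$ are nilpotent, let $\Gm$ scale the orbits and the cotangent fibres with weight two. By the Jacobson--Morozov theorem the $\mathcal{L}_i$ are equivariant for this action. Now apply Theorem \ref{thmC} to the Hitchin map.
\end{proof}

We make no coprimality or genericity assumption here, and the pairs $(O_i,\mathcal{L}_i)$ need not occur in the Springer correspondence.

\end{document}
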